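# Linear prediction over finite fields

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification.* 03E17, 03E35, 11B30.
*Key words and phrases.* Evasion number, linear predictor, creature forcing, additive energy.

**Abstract.** Brendle and Shelah proved that the linear evasion number $\mathfrak e_K$ equals $\min\{\mathfrak e,\mathfrak b\}$ for every countably infinite field $K$. They left open whether it is also independent of $K$ for finite fields. We show that for finite $K$ it is a function of the characteristic, and that this function can be forced to be any function whose values have uncountable cofinality. No other values are possible.

## Introduction

Let $S$ be finite or countable. Following Blass [Bl], an *$S$-valued predictor* $\pi$ consists of an infinite set $D\subseteq\omega$ and maps $\pi_n:S^n\to S$ for $n\in D$. It *predicts* $x\in S^\omega$ if $x(n)=\pi_n(x{\restriction}n)$ for almost all $n\in D$; if not, $x$ *evades* $\pi$. The least size of a subset of $S^\omega$ which no single predictor predicts is called $\mathfrak e$ when $S=\omega$, and $\mathfrak e_{\rm fin}$ when $S=2$. Any finite $S$ with at least two elements gives $\mathfrak e_{\rm fin}$ as well [Br, Theorem C]. If $S$ is a field $K$ and only linear maps $\pi_n$ are allowed, we obtain the *linear evasion number* $\mathfrak e_K$.

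Brendle and Shelah [BS, Theorem B] proved that $\mathfrak e_{\mathbb Q}$, the Specker–Eda number $\mathfrak{se}$ and $\min\{\mathfrak e,\mathfrak b\}$ coincide, where $\mathfrak b$ is the unbounding number. In [BS, 2.6] they extended this to $\mathfrak e_K=\min\{\mathfrak e,\mathfrak b\}$ for all countably infinite $K$. For finite $K$ one has $\mathfrak e\le\mathfrak e_K\le\mathfrak e_{\rm fin}$, and $\mathfrak e_K>\mathfrak e,\mathfrak b$ is consistent ([Br], [BS, 2.6]). Whether all finite fields give the same cardinal was left open in [BS, 2.6].

Later work has located $\mathfrak e$ among the other cardinal invariants. Kada [Ka] proved $\mathfrak e\le{\sf cov}(\mathcal M)$, and Yamazoe [Ya] added $\mathfrak e$ to Cichoń's maximum. We know of no earlier model which separates two finite fields, or separates some finite field from $\mathfrak e_{\rm fin}$. The following results complete the Brendle–Shelah theorem by treating the remaining fields.

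**Theorem A.** *Assume CH. Let $\lambda$ and $\lambda_p$ ($p$ prime) be infinite cardinals with $\lambda_p^\omega=\lambda_p\le\lambda=\lambda^\omega$. There is a proper, $\omega^\omega$-bounding, $\aleph_2$-cc p.o. which forces*
$$\mathfrak e_K=\lambda_{{\rm char}(K)}\ \text{ for every finite field }K,\qquad \mathfrak e_{\rm fin}=2^\omega=\lambda .$$

**Theorem B.** *(a) Finite fields of the same characteristic have the same linear evasion number.*

*(b) $\mathfrak e_{\rm fin}$, and $\mathfrak e_K$ for finite $K$, have uncountable cofinality.*

Theorem B is elementary. It shows that Theorem A is optimal.

**Corollary.** *(a) Assume GCH, and let $\lambda,\lambda_p$ be cardinals. Some cardinal preserving forcing extension satisfies $\mathfrak e_{\rm fin}=\lambda$ and $\mathfrak e_K=\lambda_{{\rm char}(K)}$ for all finite $K$ if and only if all these cardinals have uncountable cofinality and $\lambda_p\le\lambda$ for all $p$.*

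*(b) For finite fields $K,L$ of different characteristics, $\mathfrak e_K<\mathfrak e_L$ is consistent.*

*(c) It is consistent that $\mathfrak e_{\mathbb Q}<\mathfrak e_{\mathbb F_2}<\mathfrak e_{\mathbb F_3}<\mathfrak e_{\mathbb F_5}<\dots<\mathfrak e_{\rm fin}$.*

*Proof of Corollary.* Under GCH, uncountable cofinality of $\mu$ implies $\mu^\omega=\mu$. So (a) follows from the two theorems and $\mathfrak e_K\le\mathfrak e_{\rm fin}$. Part (b) is a special case. For (c), note also that the model of Theorem A satisfies $\mathfrak e_{\mathbb Q}\le\mathfrak b=\omega_1$. ∎

Section 1 derives Theorem A from a statement about finite vector spaces, the Main Claim 1.2, which is proved in section 2. Section 3 contains the proof of Theorem B and some remarks.

The forcing is a lim inf creature product. Its architecture (sublevels, bigness, halving, and the route to pure decision) is taken from Fischer, Goldstern, Kellner and Shelah [FGKS]; see [RS] for the general theory. We prove all the properties we need. The new ingredients are the norm in 1.1, the proof that it is unbounded, and Lemma 1.5(iii). A related distinction between characteristics is Kunen's theorem [Ku] that their Bohr topologies can be non-homeomorphic; we do not use it.

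**Notational remarks.** The letters $p,q$ denote primes and $P,Q,R$ denote conditions. Stronger conditions are smaller. For a finitely supported vector $v$ over $\mathbb F_q$ we write $v\cdot x=\sum_i v(i)x(i)$, reducing integer entries of $x$ modulo $q$. Affine subspaces are nonempty. The symbol $\mathbb E$ denotes an average, and $e_q(a)=\exp(2\pi ia/q)$.

## § 1. Proof of Theorem A

**1.1. Definition.** Fix a prime $q$, integers $b\ge1$ and $n\ge0$, and a finite $\mathbb F_q$-vector space $E$. For $c\subseteq E\setminus\{0\}$ we define ${\rm nor}(c)\ge k$ by recursion on $k$. Put ${\rm nor}(c)\ge0$ iff $c\ne\emptyset$. Put ${\rm nor}(c)\ge k+1$ iff all of the following hold.

- (a) Every partition of $c$ into at most $b$ pieces has a piece $c'$ with ${\rm nor}(c')\ge k$.
- (b) ${\rm nor}(c\cap H)\ge k$ for every subspace $H\le E$ of codimension at most $b$.
- (c) Suppose $p\le n$ is a prime other than $q$, $X$ is a finite $\mathbb F_p$-vector space, and $A_w$ ($w\in c$) are affine subspaces of $X$ of codimension at most $b$. Then there is $x\in X$ with ${\rm nor}(\{w\in c:x\in A_w\})\ge k$.

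This relation is preserved when $c$ is enlarged or $k$ is decreased. We write ${\rm nor}_{q,b,n}$ to display the parameters.

Clause (b) will produce predictors in characteristic $q$, and clause (c) will prevent them in characteristic $p$. The restriction $p\neq q$ is necessary: for $A_w=\{x\in E^*:x(w)=1\}$, each set $\{w:x\in A_w\}$ misses a hyperplane.

**1.2. Main Claim.** *Given $q,b,n,k$, we have ${\rm nor}_{q,b,n}(E\setminus\{0\})\ge k$ whenever $\dim E$ is large enough.*

**1.3. The parameters.** A *type* is a prime or the symbol $\infty$. Put $\lambda_\infty=\lambda$. Let $\Lambda$ be the disjoint union of sets $\Lambda_t$ of size $\lambda_t$, one for each type $t$. Members of $\Lambda_t$ are said to have type $t$.

Let $q_n$ be the least prime above $n$. Put $q(t,n)=t$ if $t$ is a prime $\le n$, and $q(t,n)=q_n$ otherwise. Thus for a prime $p\le n$ we have $q(t,n)=p$ only if $t=p$. Put $\beta(z)=2^{2^z}$.

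We construct two partitions of $\omega$ into consecutive intervals, $\langle J_n:n\in\omega\rangle$ and $\langle I_j:j\in\omega\rangle$, together with numbers $s_n$. We write $\ell_n=\min I_{\min J_n}$. Start with $s_0=1$ and $\ell_0=0$. Given $s_n$ and $\ell_n$, define $\rho_n(0)=1$ and, for $1\le i\le n$,
$$a_{n,k,i}=\rho_n(k)\,q_n^{\,2\beta(s_na_{n,k,1}\cdots a_{n,k,i-1})},\qquad \rho_n(k+1)=1+\rho_n(k)+\sum_{i=1}^n a_{n,k,i}.$$
Let $J_n$ have length $\rho_n(2^{ns_n})$. For $j\in J_n$ in increasing order, put
$$z_j=s_n|J_n|^nq_n^{\min I_j}.$$
Using the Main Claim, make $I_j$ so long that
$${\rm nor}_{q,\beta(z_j),n}(\mathbb F_q^{I_j}\setminus\{0\})\ge2^{ns_n}\quad\text{for all primes }q\le q_n.$$
Finally let $s_{n+1}=2s_n|J_n|^nq_{n+1}^{(n+1)\ell_{n+1}}$. Note that $\sum_{h\le n}s_h\le2s_n$ and $q_n^{\ell_n}\le s_n$.

Let $\Omega_{t,n}$ be the disjoint union of the sets $\mathbb F_{q(t,n)}^{I_j}\setminus\{0\}$ for $j\in J_n$. For nonempty $c\subseteq\Omega_{t,n}$, let $c_j$ be its $j$-th part. Let $\|c\|$ be the largest $k$ such that at least $\rho_n(k)$ many $j\in J_n$ satisfy ${\rm nor}_{q(t,n),\beta(z_j),n}(c_j)\ge k$. Then $\|c\|\le\|\Omega_{t,n}\|=2^{ns_n}$.

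**1.4. The forcing.** A condition $P\in\mathbb P$ consists of

- a nonempty countable set ${\rm dom}\,P\subseteq\Lambda$;
- nonempty sets $P(\alpha,n)\subseteq\Omega_{t,n}$, for $n\in\omega$ and $\alpha\in{\rm dom}\,P$ of type $t$;
- sets $u_n^P\subseteq{\rm dom}\,P$ of size at most $n$, and reals $d_n^P\ge0$.

Put $N_n^P=\min\{\|P(\alpha,n)\|:\alpha\in u_n^P\}$, with value $0$ if $u_n^P=\emptyset$. Call $N_n^P-d_n^P$ the *gap* at level $n$. Level $n$ is *$k$-large* if $k|u_n^P|\le n$ and the gap is at least $2^{ks_n}$. We require:

1. $P(\alpha,n)$ is a singleton unless $\alpha\in u_n^P$;
2. each $\alpha\in{\rm dom}\,P$ belongs to almost all $u_n^P$;
3. for every $k$, almost all levels are $k$-large.

Put $Q\le P$ iff ${\rm dom}\,Q\supseteq{\rm dom}\,P$, $Q(\alpha,n)\subseteq P(\alpha,n)$ for all $\alpha\in{\rm dom}\,P$ and all $n$, and for almost all $n$
$$u_n^Q\cap{\rm dom}\,P=u_n^P\quad\text{and}\quad d_n^Q\ge d_n^P. \tag{1}$$
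Write $Q\le_hP$ if, in addition, (1) holds for all $n$, and below level $h$ the sets $u_n$, the numbers $d_n$ and the sets $P(\alpha,n)$ are unchanged.

Suppose $P_{i+1}\le_{h_i}P_i$, where the $h_i$ are nondecreasing and unbounded. Then each level stabilizes, and the limit satisfies requirements 1 and 2. If it also satisfies 3, it is a condition $\le_{h_i}P_i$ for every $i$.

Define the finite sets
$${\rm seg}(P,h,h')=\prod\{P(\alpha,n):\alpha\in{\rm dom}\,P,\ h\le n<h'\},\qquad{\rm poss}(P,h)={\rm seg}(P,0,h).$$
We have $|{\rm poss}(P,h)|\le s_h$. For $\eta\in{\rm poss}(P,h)$, obtain $P\wedge\eta$ by replacing $P(\alpha,n)$ with $\{\eta(\alpha,n)\}$ and $u_n$ with $\emptyset$ for all $n<h$. For fixed $h$ these conditions form a maximal antichain below $P$.

Any new $\alpha$ of type $t$ can be added to the domain of a condition: give it $\Omega_{t,n}$ at all sufficiently high levels and singletons below. Hence a generic filter $G$ determines vectors $g_\alpha(n)$ for all $\alpha\in\Lambda$, where $g_\alpha(n)$ is the unique element common to all $P(\alpha,n)$ with $P\in G$.

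The p.o. is $\aleph_2$-cc. By CH and the $\Delta$-system lemma, among $\aleph_2$ conditions there are two which agree on their common domain and have the same sequences $\langle d_n\rangle$ and $\langle N_n\rangle$. Take their union, and shrink finitely many levels to singletons with $u_n=\emptyset$. The result is a common extension.

Suppose all levels $n\ge h$ of $P$ are $1$-large. An *$h$-reduct* of $P$ is obtained by shrinking the sets $P(\alpha,n)$ for $n\ge h$ so that each $N_n$ drops by at most $2$, and changing nothing else. The $h$-reducts are conditions $\le_hP$. They form a compact subset of a product of finite sets.

For $\zeta\in{\rm seg}(P,h,h')$, let $\zeta^p$ be the restriction of $\zeta$ to the indices of type $p$.

**1.5. Lemma.** *Suppose all levels $n\ge h$ of $P$ are $1$-large, and $h<h'$. Write $Z(Q)={\rm seg}(Q,h,h')$.*

*(i) Every $f:Z(P)\to2$ is constant on $Z(Q)$ for some $h$-reduct $Q$.*

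*(ii) Let $M\le q_h$, and let $\alpha\in u_n^P$ for all $n\in[h,h')$. Suppose $y:Z(P)\to M^{\ell_{h'}}$ is such that $y(\zeta)$ does not depend on the values $\zeta(\alpha,n)$. Then some $h$-reduct $Q$ satisfies $\zeta(\alpha,n)\cdot y(\zeta)=0$ for all $\zeta\in Z(Q)$ and $n\in[h,h')$.*

*(iii) Let $p\le h$ be prime, and let $L_\zeta$ ($\zeta\in Z(P)$) be affine hyperplanes in a finite $\mathbb F_p$-vector space $X$. Then there are an $h$-reduct $Q$ and an $X$-valued function $F$ with $F(\zeta^p)\in L_\zeta$ for all $\zeta\in Z(Q)$.*

*Proof.* We first arrange the relevant choices in a single list. Consider $n\in[h,h')$. Write $u_n^P=\{\alpha_1,\dots,\alpha_m\}$ and $N=N_n^P\ge2$. By the definition of $\rho_n$ we can choose pairwise disjoint sets $B_i\subseteq J_n$ with $|B_i|=a_{n,N-2,i}$ such that ${\rm nor}(P(\alpha_i,n)_j)\ge N$ for all $j\in B_i$.

List first the *selector entries* $B_1,\dots,B_m$. Then list the *vector entries* $P(\alpha_i,n)_j$, for $i\le m$ and $j\in B_i$, in increasing order of $j$. The index $\alpha_i$ *owns* $B_i$ and the vector entries with $j\in B_i$. Concatenating these lists for $n=h,\dots,h'-1$ gives a list $C_1,\dots,C_r$.

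A point $\sigma\in\prod_iC_i$ determines an element of $Z(P)$: at $(\alpha_i,n)$, take the vector which $\sigma$ chooses in the entry $j$ that it selects from $B_i$. We regard $f,y,L$ as functions of $\sigma$.

Give the selector entry $B_i$ at level $n$ the *weight* $s_n|B_1|\cdots|B_{i-1}|$ and the *cut* $\ell_n$. Give the vector entry with index $j$ the weight $z_j$ and the cut $\min I_j$. The cuts are nondecreasing along the list. By 1.3, an entry $C_i$ at level $n$ with weight $z$ and cut $\kappa_i$ satisfies
$$|C_1\times\dots\times C_{i-1}|\le z\qquad\text{and}\qquad q_n^{\kappa_i}\le z. \tag{2}$$

A *move* on a vector entry of weight $z$ replaces it by a subset provided by one of 1.1(a)–(c), with $b=\beta(z)$. This lowers its norm by at most one. On a selector entry we allow moves of kinds (a) and (c), the latter for any prime $p\le n$. By averaging, these can be made while keeping a fraction at least $q_n^{-\beta(z)}$ of the entry.

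After at most two moves on each entry, every selector at level $n$ has at least $\rho_n(N-2)$ elements, and every vector entry has norm at least $N-2$. Let $Q(\alpha_i,n)$ be the union of the remaining vector entries whose indices remain in $B_i$. This defines an $h$-reduct $Q$, and the remaining product maps onto $Z(Q)$. So it suffices to achieve each conclusion with two moves per entry.

(i) Work downwards from $i=r$. Suppose $f$ depends only on $\sigma_1,\dots,\sigma_i$. Colour $w\in C_i$ by the function which $f$ induces on $C_1\times\dots\times C_{i-1}$ when $\sigma_i=w$. There are at most $2^z$ colours, so one move removes the dependence on $\sigma_i$.

(ii) Put $\kappa_{r+1}=\ell_{h'}$, and work downwards again. Suppose $y{\restriction}\kappa_{i+1}$ depends only on $\sigma_1,\dots,\sigma_i$. Colour $w\in C_i$ by the induced function $(\sigma_1,\dots,\sigma_{i-1})\mapsto y{\restriction}\kappa_i$. By (2) there are at most $z^z\le\beta(z)$ colours. After one move, $y{\restriction}\kappa_i$ depends only on the entries before $C_i$.

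When this is finished, let $C_i$ be a vector entry with index $j$ owned by $\alpha$. Since $I_j\subseteq\kappa_{i+1}$, the vector $y{\restriction}I_j$ depends only on $\sigma_1,\dots,\sigma_i$. By hypothesis it does not depend on $\sigma_i$. It therefore takes at most $z$ values. A second move, of kind (b), makes all of $C_i$ orthogonal to them.

(iii) The *$p$-part* of $\sigma$ is its restriction to the entries owned by indices of type $p$. We prove the following for every initial segment of the list, by induction on its length $i$.

> Given affine hyperplanes $L_\sigma$ for $\sigma\in C_1\times\dots\times C_i$, two moves per entry yield a subproduct $T$ such that, for each $p$-part $\theta$, the $L_\sigma$ with $\sigma\in T$ extending $\theta$ have a common point.

The case $i=0$ is trivial. For $i>0$, let $z$ be the weight of $C_i$, and colour $w\in C_i$ by
$$\Big\{S\subseteq C_1\times\dots\times C_{i-1}:\ \bigcap_{\sigma\in S}L_{\sigma^\frown w}\ne\emptyset\Big\}.$$
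There are at most $\beta(z)$ colours, so one move gives a homogeneous set $C'$. Fix $w_0\in C'$. Apply the induction hypothesis to $\sigma\mapsto L_{\sigma^\frown w_0}$, obtaining $T'$. Let $\Theta$ be the set of $p$-parts of members of $T'$. By homogeneity,
$$A_w^\theta=\bigcap\{L_{\sigma^\frown w}:\sigma\in T'\text{ extends }\theta\}$$
is nonempty for all $\theta\in\Theta$ and all $w\in C'$.

If the owner of $C_i$ has type $p$, then $T=T'\times C'$ works. Otherwise moves of kind (c) for the prime $p$ are available on $C'$. The set $A_w=\prod_{\theta\in\Theta}A_w^\theta$ is an affine subspace of $X^\Theta$ of codimension at most $|T'|\le z$. A second move gives $C''\subseteq C'$ with $\bigcap_{w\in C''}A_w\neq\emptyset$, and $T=T'\times C''$ works.

Finally take $i=r$. Given $\zeta^p$, choose a $p$-part $\theta$ which produces it, and let $F(\zeta^p)$ be a common point for $\theta$. Every $\zeta\in Z(Q)$ with this $\zeta^p$ comes from some $\sigma\in T$ extending $\theta$. Hence $F(\zeta^p)\in L_\zeta$. ∎

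Let $\dot\tau$ be a name for an element of the ground model. We say that $P$ *essentially decides* $\dot\tau$ if, for some $h$, every $P\wedge\eta$ with $\eta\in{\rm poss}(P,h)$ decides $\dot\tau$. This property passes to stronger conditions.

**1.6. Lemma.** *Let $k\ge1$, and suppose all levels $n\ge h_0$ of $P$ are $(k+2)$-large. Then some $Q\le_{h_0}P$ essentially decides $\dot\tau$ and has all levels $n\ge h_0$ $k$-large.*

*Proof.* We proceed in stages $h=h_0,h_0+1,\dots$. Stage $h$ has one step for each possibility $\eta$ below $h$, and each step passes to a $\le_h$-extension. New indices carry singletons below $h$, so we may identify the possibilities below $h$ throughout the stage and afterwards.

Let $P'$ be the current condition at step $(h,\eta)$. For $n\ge h$ put $m_n=(N_n^{P'}+d_n^{P'})/2$. A *witness* is a condition $R\le P'\wedge\eta$ which essentially decides $\dot\tau$ and satisfies, for all $n\ge h$,
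$$u_n^R\cap{\rm dom}\,P'=u_n^{P'},\qquad\|R(\alpha,n)\|\ge m_n\ \text{ for }\alpha\in u_n^{P'}.$$

If there is no witness, obtain the next condition $P''$ by replacing $d_n^{P'}$ with $m_n$ for all $n\ge h$.

If there is a witness $R$, choose $h'>h$ such that every level $n\ge h'$ of $R$ is $(k+h+2)$-large and has $d_n^R\ge d_n^{P'}$. Define $P''$ with domain ${\rm dom}\,R$ as follows.

- At levels $n\ge h'$, copy $R$.
- At levels $n<h'$, keep $u_n^{P'}$ and $d_n^{P'}$. Give each new index $\alpha$ a singleton from $R(\alpha,n)$.
- For $\alpha\in{\rm dom}\,P'$, use $P'(\alpha,n)$ if $n<h$, and $R(\alpha,n)$ if $h\le n<h'$.

Then $P''\le_hP'$ and $P''\wedge\eta\le R$. So $P''\wedge\eta$ essentially decides $\dot\tau$.

Level $n$ is affected by at most $2s_n$ steps. Each of them either copies this level from a witness, or keeps $u_n$ and at worst halves the gap. Moreover, $2s_n$ halvings leave a $(k'+2)$-large level $k'$-large. Hence all levels $n\ge h_0$ of the limit $Q$ are $k$-large.

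Given $k'$, levels copied at stages $h\ge k'$ end up $k'$-large. The condition $P$ and the finitely many earlier witnesses have almost all levels $(k'+2)$-large. So almost all levels of $Q$ are $k'$-large, and $Q$ is a condition.

For $h\geq h_0$, call $\eta\in{\rm poss}(Q,h)$ *good* if $Q\wedge\eta$ essentially decides $\dot\tau$, and *bad* otherwise. Extensions of good possibilities are good. We claim:

$(*)$ Suppose $R\le Q\wedge\eta$ essentially decides $\dot\tau$, and for all $n\ge h$ we have $u_n^R\cap{\rm dom}\,Q=u_n^Q$ and $\|R(\alpha,n)\|\ge d_n^Q$ for $\alpha\in u_n^Q$. Then $\eta$ is good.

Indeed, if step $(h,\eta)$ had no witness, then $d_n^Q\ge m_n$ for all $n\geq h$, and $R$ would have been a witness. So there was one, and $\eta$ is good.

Suppose now that $\eta_0\in{\rm poss}(Q,h_0)$ is bad. For $h>h_0$, Lemma 1.5(i) gives an $h_0$-reduct $Q^h$ such that the extensions of $\eta_0$ in ${\rm poss}(Q^h,h)$ are all good or all bad. In the first case $Q^h\wedge\eta_0$ essentially decides $\dot\tau$, and $(*)$ makes $\eta_0$ good. So they are all bad. By compactness there is an $h_0$-reduct $Q'$ in which all possibilities extending $\eta_0$, of any length, are bad.

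Take $R\le Q'\wedge\eta_0$ deciding $\dot\tau$. Choose $h>h_0$ such that $u_n^R\cap{\rm dom}\,Q=u_n^Q$ and $N_n^R\ge d_n^R\ge d_n^Q$ for all $n\ge h$. Pick $\zeta\in{\rm poss}(R,h)$. Applying $(*)$ to $R\wedge\zeta$ shows that the restriction of $\zeta$ to ${\rm dom}\,Q$ is good, a contradiction.

Thus all members of ${\rm poss}(Q,h_0)$ are good, and $Q$ essentially decides $\dot\tau$. ∎

**1.7. Consequences.** Let a condition $P_0$ and names $\dot\tau_i$ ($i\in\omega$) be given. Choose increasing $h_i$ and conditions $P_{i+1}\le_{h_i}P_i$ as follows. First take $h_i$ so that all levels $n\geq h_i$ of $P_i$ are $(i+3)$-large. Then apply 1.6 to $\dot\tau_i$ with $k=i+1$. The limit is a condition, and it essentially decides every $\dot\tau_i$.

It follows that $\mathbb P$ is $\omega^\omega$-bounding. Choosing the $P_i$ inside a countable elementary submodel, with the $\dot\tau_i$ listing its names for ordinals, shows that $\mathbb P$ is proper. Together with the $\aleph_2$-cc, this gives preservation of cardinals and cofinalities.

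It also follows that every real in the extension is the value of a ground model continuous function at $\langle g_\alpha:\alpha\in a\rangle$, for some countable ground model set $a\subseteq\Lambda$. Therefore $\mathbb P$ forces $2^\omega\le\lambda^\omega=\lambda$.

**1.8. Lemma.** *$\mathbb P$ forces $\mathfrak e_{\mathbb F_p}\ge\lambda_p$ for every prime $p$, and $\mathfrak e_{\rm fin}\ge\lambda$.*

*Proof.* Fix a type $t$. Put $M=t$ if $t$ is prime, and $M=2$ if $t=\infty$. By Theorem B(b) we may assume $\lambda_t>\omega_1$.

Suppose we are given $\mu<\lambda_t$ many names for members of $M^\omega$. For each of them choose a maximal antichain of conditions which essentially decide all its values. The union of the domains of all these conditions has size at most $\mu\cdot\aleph_1<\lambda_t$. Choose $\alpha\in\Lambda_t$ outside this union. We show that for each of the given names $\dot y$,
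$$\Vdash\ g_\alpha(n)\cdot\dot y=0\ \text{ for almost all }n. \tag{3}$$

Any condition has an extension $P$ which lies below a member $P_0$ of the antichain for $\dot y$ and has $\alpha\in{\rm dom}\,P$. Choose $h\ge M$ such that every level $n\ge h$ is $1$-large and has $\alpha\in u_n^P$. We may assume that ${\rm poss}(P,h)$ is a singleton.

Given $m>h$, choose $h'\ge m$ such that the possibilities of $P_0$ below $h'$ decide $\dot y{\restriction}\ell_m$. Since $\alpha\notin{\rm dom}\,P_0$, this makes $\dot y{\restriction}\ell_m$ a function on ${\rm seg}(P,h,h')$ which does not depend on the values at $\alpha$. Pad it with zeros and apply 1.5(ii). We get an $h$-reduct all of whose segments satisfy the equation in (3) for $h\le n<m$. The sets of such reducts are closed and decrease with $m$. By compactness, one reduct works for all $m$. This proves (3).

For large $n$, the equation in (3) determines the value of $\dot y$ at $\max{\rm supp}\,g_\alpha(n)$ from its earlier values. So $g_\alpha$ defines one $M$-valued predictor which predicts all the given reals. If $t$ is prime, then $q(t,n)=t$ for large $n$, and this predictor is $\mathbb F_t$-linear. ∎

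**1.9. Lemma.** *$\mathbb P$ forces $\mathfrak e_{\mathbb F_p}\le\lambda_p$ for every prime $p$.*

*Proof.* In the extension, let $W$ be the set of all $F(\langle g_\alpha:\alpha\in a\rangle)\in\mathbb F_p^\omega$. Here $a\subseteq\Lambda_p$ is countable, $F$ is continuous on a closed subset of $(\prod_n\Omega_{p,n})^a$, and both come from the ground model. Then $|W|\le\lambda_p$. We show that every linear predictor is evaded by a member of $W$.

Let $\dot\pi$ be a name for a linear $\mathbb F_p$-valued predictor with domain $\dot D$. Let $\dot v_m$ name the finitely supported vector such that
$$\dot v_m\cdot x=x(n)-\dot\pi_n(x{\restriction}n),\qquad\text{where }n=\min(\dot D\setminus m).$$
Below any given condition, take $P$ essentially deciding all $\dot v_m$. Choose $h_0\ge p$ such that all levels $n\geq h_0$ are $3$-large.

We go through steps $(h,\eta)$ as in 1.6. At each step we pass to an $h$-reduct of the current condition and define a further finite piece of a name $\dot x$. Each piece is a function of finitely many $g_\alpha(n)$ with $\alpha$ of type $p$.

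Suppose $P'$ and $\dot x{\restriction}m$ have been constructed before step $(h,\eta)$. Choose $h'>h$ such that the possibilities of $P'$ below $h'$ decide both $\dot v_m$ and $\dot x{\restriction}m$. For $\zeta\in{\rm seg}(P',h,h')$, let $v_\zeta$ and $x_\zeta$ be the values decided by $\eta{}^\frown\zeta$. Choose $m'$ above the supports of all $v_\zeta$, and put
$$L_\zeta=\{\xi\in\mathbb F_p^{[m,m')}:\ v_\zeta\cdot(x_\zeta{}^\frown\xi)=1\}.$$
This is an affine hyperplane, because $v_\zeta$ has a nonzero coordinate in $[m,m')$.

Lemma 1.5(iii) gives an $h$-reduct $P''$ and a function $F$. Extend $F$ arbitrarily to all possible arguments. Define $\dot x{\restriction}[m,m')$ by applying $F$ to the type $p$ part of the generic segment between $h$ and $h'$. Then
$$P''\wedge\eta\Vdash\dot v_m\cdot\dot x=1 .$$

Over the whole construction, the gap at level $n$ drops by at most $4s_n$. For $k\ge3$ this leaves a $k$-large level $(k-1)$-large. So the construction can always continue, and its limit is a condition $Q\le P$. Clearly $Q\Vdash\dot x\in W$.

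Each stage $h$ treats every member of ${\rm poss}(Q,h)$, and the lengths $m$ tend to infinity. Therefore $Q$ forces $\dot v_m\cdot\dot x=1$ for infinitely many $m$. That is, $Q$ forces that $\dot x$ evades $\dot\pi$. ∎

**1.10.** By 1.7–1.9, $\mathbb P$ forces $\mathfrak e_{\mathbb F_p}=\lambda_p$ and $\lambda\le\mathfrak e_{\rm fin}\le2^\omega\le\lambda$. Theorem B(a) covers the other finite fields. This proves Theorem A, given the Main Claim and Theorem B. ∎

## § 2. Proof of the Main Claim

**2.1.** We use two standard results on a finite nonempty subset $\Gamma$ of an abelian group; see [TV, sections 2.5 and 6.5]. The *energy* of $\Gamma$ is the number of solutions of $\gamma_1+\gamma_2=\gamma_3+\gamma_4$ in $\Gamma$.

- *Balog–Szemerédi–Gowers theorem.* For every $\varepsilon>0$ there is $C$ such that each $\Gamma$ of energy at least $\varepsilon|\Gamma|^3$ has a subset $\Gamma'$ with $|\Gamma'|\ge|\Gamma|/C$ and $|\Gamma'+\Gamma'|\le C|\Gamma'|$.
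- *Plünnecke's inequality.* If $|\Gamma+\Gamma|\le C|\Gamma|$, then the $m$-fold sumset of $\Gamma$ has at most $C^m|\Gamma|$ elements.

The following estimate is the one place in the proof of the Main Claim where $p\ne q$ is used.

**2.2. Lemma.** *Let $p\ne q$ be primes. For every $\delta>0$ there is $\gamma>0$ with the following property. Let $X$ and $H$ be finite vector spaces over $\mathbb F_p$ and $\mathbb F_q$ respectively. Let $Z\subseteq X$, and let $x\mapsto\xi_x$ be a map from $Z$ to $H^*$ whose fibres have size at most $\gamma|X|$. Let $c\subseteq H$, and let $A_w$ ($w\in c$) be affine subspaces of $X$. Then*
$$\big|\,\mathbb E_{w\in H}\mathbb E_{x\in X}\,1_c(w)1_Z(x)1_{A_w}(x)\,e_q(\xi_x(w))\,\big|\le\delta .$$

*Proof.* Suppose the left side exceeds $\delta$. Put $f_w(x)=1_Z(x)e_q(\xi_x(w))$, and let $\hat f_w(\chi)=\mathbb E_xf_w(x)\overline{\chi(x)}$ for characters $\chi$ of $X$. The indicator of an affine subspace is an average of characters multiplied by constants of modulus one. Hence $\mathbb E_w\max_\chi|\hat f_w(\chi)|>\delta$.

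Let $\Gamma=\{(x,\xi_x):x\in Z\}\subseteq X\times H^*$. By Jensen's inequality and orthogonality of characters,
$$\delta^4<\mathbb E_w\sum_\chi|\hat f_w(\chi)|^4=\frac{{\rm energy}(\Gamma)}{|X|^3}.$$
So $|\Gamma|\ge\delta^{4/3}|X|$, and $\Gamma$ has energy at least $\delta^4|\Gamma|^3$. Take $C=C(\delta)$ and $\Gamma'$ from the Balog–Szemerédi–Gowers theorem. Let $m$ be the number of second coordinates occurring in $\Gamma'$.

Since $pX=0$, the $(p+1)$-fold sumset of $\Gamma'$ contains
$$(x,\xi_x)+p\,(x',\xi_{x'})=(x,\xi_x+p\,\xi_{x'})$$
for any two members of $\Gamma'$. Multiplication by $p$ is injective on $H^*$, so this gives $m|\Gamma'|$ distinct elements. Plünnecke's inequality yields $m\le C^{p+1}$. Thus some fibre has size at least $\delta^{4/3}C^{-p-2}|X|$. Any $\gamma<\delta^{4/3}C^{-p-2}$ is therefore as required. ∎

**2.3.** Suppose the Main Claim fails for some $q,b,n,k$. Take counterexamples $E_i$ with $\dim E_i\to\infty$, and let $E$ be their ultraproduct by a nonprincipal ultrafilter on $\omega$. As usual, ultraproducts of sets and functions are called *internal*.

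We shall use the Loeb measure [Lo] on an ultraproduct of finite sets. It is a countably additive probability measure extending the standard part of normalized counting measure. Measurable sets can be approximated in measure from within by internal sets.

Let $\mathcal H$ be the family of internal subspaces of $E$ of standard finite codimension. For internal $c\subseteq E$ and $H\in\mathcal H$, put $\delta_H(c)=|c\cap H|/|H|$. Call $c$ *small* if for every standard $\varepsilon>0$ there is $H\in\mathcal H$ such that
$$\delta_{H'}(c)\le\varepsilon\quad\text{for all }H'\in\mathcal H\text{ with }H'\subseteq H.$$

Finite unions of small sets are small. If $H\in\mathcal H$ and $c\cap H$ is small, then so is $c$. The empty set is small, and $E\setminus\{0\}$ is not. We need one more closure property.

**2.4. Lemma.** *Let $p\ne q$, and let $X$ be an ultraproduct of finite $\mathbb F_p$-vector spaces. Let $\langle A_w:w\in c\rangle$ be an internal family of affine subspaces of $X$ of codimension at most $b$. If $c_x=\{w\in c:x\in A_w\}$ is small for every $x\in X$, then $c$ is small.*

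*Proof.* Let $\mu$ be the Loeb measure on $X$. Fix a standard $\varepsilon$ with $0<2\varepsilon<p^{-b}$.

*Choosing the subspaces uniformly.* Let $Y_{m,m'}$ be the internal set of $x$ with the following property: there is an internal subspace of codimension at most $m$, all of whose internal subspaces $H'$ of codimension at most $m'$ in $E$ satisfy $\delta_{H'}(c_x)\le\varepsilon$. By hypothesis,
$$X=\bigcup_{m\in\omega}\bigcap_{m'\in\omega}Y_{m,m'},$$
and the union is increasing. So there are $m\in\omega$ and an internal $Y$ with $\mu(Y)>1-\varepsilon$ such that $Y\subseteq Y_{m,m'}$ for all standard $m'$. By overspill this holds for some infinite $m'$.

We obtain an internal family $\langle H_x:x\in Y\rangle$ of subspaces of codimension at most $m$ such that
$$\delta_{H'\cap H_x}(c_x)\le\varepsilon\qquad\text{for all }x\in Y\text{ and }H'\in\mathcal H. \tag{4}$$
Let $W_x$ be the annihilator of $H_x$ in the internal dual $E^*$. Then $|W_x|\le q^m$.

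*Removing the popular functionals.* For $\xi\in E^*$ put $\nu(\xi)=\mu\{x\in Y:\xi\in W_x\}$. Every finite sum of these numbers is at most $q^m$. So $\Xi=\{\xi:\nu(\xi)>0\}$ is countable, and there is a finite $\Xi_0\subseteq\Xi$ with $\sum_{\xi\in\Xi\setminus\Xi_0}\nu(\xi)<\varepsilon$. Choose an internal $Z\subseteq Y$ with $\mu(Z)>1-2\varepsilon$ such that $W_x\cap\Xi\subseteq\Xi_0$ for all $x\in Z$. Let $H\in\mathcal H$ be the common kernel of $\Xi_0$.

Fix any $H'\in\mathcal H$ with $H'\subseteq H$. Let $W_x'$ be the set of restrictions to $H'$ of members of $W_x$. We claim that
$$\mu\{x\in Z:\xi\in W'_x\}=0\qquad\text{for every nonzero }\xi\in(H')^*. \tag{5}$$
Indeed, $\xi$ has only finitely many extensions to $E$, and none of them lies in $\Xi_0$. An extension in $\Xi\setminus\Xi_0$ belongs to no $W_x$ with $x\in Z$. An extension outside $\Xi$ belongs to $W_x$ only for a null set of $x$. This proves (5).

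*Estimating the density.* For $x\in Z$, orthogonality of characters gives
$$\delta_{H'\cap H_x}(c_x)=\sum_{\xi\in W'_x}\mathbb E_{w\in H'}\,1_c(w)1_{A_w}(x)\,e_q(\xi(w)).$$
Multiply by $1_Z(x)$ and average over $x\in X$. By (4) the result is at most $\varepsilon$. The terms with $\xi=0$ contribute
$$\mathbb E_{w\in H'}\,1_c(w)\frac{|A_w\cap Z|}{|X|}\ \ge\ \delta_{H'}(c)\,(p^{-b}-2\varepsilon).$$

Enumerate the nonzero members of each $W'_x$ internally. This divides the remaining terms into fewer than $q^m$ averages of the form in 2.2, each defined by an internal map on a subset of $Z$. By (5), all fibres of these maps are null. Each map has a largest fibre, and its relative size is therefore infinitesimal. By 2.2 and Łoś's theorem, each of these averages is infinitesimal. We conclude that
$$\delta_{H'}(c)\le\frac{2\varepsilon}{p^{-b}-2\varepsilon}.$$
This holds for all $H'\subseteq H$ in $\mathcal H$, and the bound tends to $0$ with $\varepsilon$. So $c$ is small. ∎

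**2.5. Proof of the Main Claim (1.2).** We show by induction on standard $k'$ that every internal $c\subseteq E\setminus\{0\}$ which is not small satisfies ${\rm nor}(c)\ge k'$, in the sense of the ultraproduct. This is clear for $k'=0$.

Suppose ${\rm nor}(c)\ge k'+1$ fails. By Łoś's theorem, one of the clauses of 1.1 fails for some internal data. In clause (c) the prime $p$ is standard, since $p\le n$. By the induction hypothesis, all the subsets of $c$ offered by these data are small. Then $c$ is small, by 2.3 for clauses (a) and (b) and by 2.4 for clause (c).

In particular ${\rm nor}(E\setminus\{0\})\ge k$. This contradicts the choice of the $E_i$. ∎

## § 3. Proof of Theorem B, and some remarks

**3.1.** Let $K$ be finite and $\mathcal F\subseteq K^\omega$. Say that an infinite set of finitely supported vectors *annihilates* $\mathcal F$ if every $x\in\mathcal F$ satisfies $v\cdot x=0$ for almost all $v$ in the set. A *block sequence* is a sequence of nonzero finitely supported vectors, each supported entirely above the preceding one. The following are equivalent:

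- some linear predictor predicts all members of $\mathcal F$;
- some infinite set annihilates $\mathcal F$;
- some block sequence annihilates $\mathcal F$.

A linear predictor gives an annihilating set, as in 1.9. Since $K$ is finite, any infinite set of vectors contains distinct vectors which agree below any prescribed point. Taking differences of disjoint such pairs gives a block sequence. Finally, solving $v\cdot x=0$ for the last coordinate in the support of $v$ turns a block sequence into a linear predictor.

In particular finite sets are linearly predicted, so $\mathfrak e_K$ is infinite.

**3.2. Proof of Theorem B.** (a) Let $L$ be a finite extension of $\mathbb F_p$, and fix a basis of $L$ over $\mathbb F_p$. Each $x\in L^\omega$ then has finitely many coordinate sequences in $\mathbb F_p^\omega$. A block sequence over $\mathbb F_p$ which annihilates these also annihilates $x$. So $\mathfrak e_{\mathbb F_p}\le\mathfrak e_L$.

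Conversely, suppose a block sequence over $L$ annihilates $\mathcal F\subseteq\mathbb F_p^\omega$. Replace each of its vectors by one of its nonzero coordinate vectors. The resulting block sequence over $\mathbb F_p$ still annihilates $\mathcal F$. So $\mathfrak e_L\le\mathfrak e_{\mathbb F_p}$.

(b) Let $\mathcal F_n\subseteq K^\omega$ have size less than $\mathfrak e_K$ for each $n$. Choose a block sequence $\langle v_i^0:i\in\omega\rangle$ annihilating $\mathcal F_0$. Given $\langle v_i^n:i\in\omega\rangle$, apply 3.1 to the sequences $\langle v_i^n\cdot x:i\in\omega\rangle$ for $x\in\mathcal F_{n+1}$. This gives a block sequence $\langle v_i^{n+1}:i\in\omega\rangle$ annihilating $\mathcal F_{n+1}$, in which $v_i^{n+1}$ is a linear combination of the $v_j^n$ with $j\ge i$.

For $n\ge m$, the vector $v_n^n$ is then a combination of the $v_j^m$ with $j\ge n$. So $\{v_n^n:n\in\omega\}$ annihilates $\bigcup_m\mathcal F_m$. Hence $\mathfrak e_K$ has uncountable cofinality.

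Now let $\mathcal F_n\subseteq2^\omega$ have size less than $\mathfrak e_{\rm fin}$ for each $n$. We argue as in [BS, 3.2 and 3.3]. By restricting the members of $\mathcal F_{n+1}$ to the domain of the preceding predictor, we obtain predictors $\pi^n$ with decreasing domains $D_n$ such that $\pi^n$ predicts all of $\mathcal F_n$.

Let $D$ be infinite and almost contained in every $D_n$, and enumerate the pairs $(n,m)$ in order type $\omega$. At $d\in D$, on input $s\in2^d$, follow $\pi^n$ for the first pair $(n,m)$ such that $d\in D_n$ and $\pi^n$ has made no mistake on $s$ in $[m,d)$. If there is no such pair, guess $0$.

For $x\in\bigcup_n\mathcal F_n$, consider the first pair $(n,m)$ such that $\pi^n$ makes no mistake on $x$ from $m$ on. This pair is chosen at almost all $d\in D$, so $x$ is predicted. ∎

**3.3.** There is a topological reading of these results. By [CR], the totally bounded Hausdorff group topologies on $\bigoplus_\omega\mathbb Z/p\mathbb Z$ are those induced by the point-separating subgroups of $\mathbb F_p^\omega$, and the weight of the topology is the size of the subgroup. By 3.1, $\mathfrak e_{\mathbb F_p}$ is the least weight of such a topology without nontrivial convergent sequences. Thus this least weight can depend on $p$ in any manner allowed by the Corollary.

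**3.4.** Our models are $\omega^\omega$-bounding extensions of models of CH, so they satisfy $\mathfrak b=\mathfrak e=\omega_1$. We have not been able to combine Theorem A with the consistency of $\mathfrak b<\mathfrak e$ from [BS, Theorem A].

**Question.** *Can $\mathfrak b$, $\mathfrak e$ and the $\mathfrak e_{\mathbb F_p}$ simultaneously take arbitrary regular uncountable values, subject only to $\mathfrak e\le\mathfrak e_{\mathbb F_p}$?*

## References

[Bl] A. Blass, *Cardinal characteristics and the product of countably many infinite cyclic groups*, Journal of Algebra, vol. 169 (1994), pp. 512–540.

[Br] J. Brendle, *Evasion and prediction — the Specker phenomenon and Gross spaces*, Forum Mathematicum, vol. 7 (1995), pp. 513–541.

[BS] J. Brendle and S. Shelah, *Evasion and prediction II*, Journal of the London Mathematical Society (2), vol. 53 (1996), pp. 19–27.

[CR] W. W. Comfort and K. A. Ross, *Topologies induced by groups of characters*, Fundamenta Mathematicae, vol. 55 (1964), pp. 283–291.

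[FGKS] A. Fischer, M. Goldstern, J. Kellner and S. Shelah, *Creature forcing and five cardinal characteristics in Cichoń's diagram*, Archive for Mathematical Logic, vol. 56 (2017), pp. 1045–1103.

[Ka] M. Kada, *The Baire category theorem and the evasion number*, Proceedings of the American Mathematical Society, vol. 126 (1998), pp. 3381–3383.

[Ku] K. Kunen, *Bohr topologies and partition theorems for vector spaces*, Topology and its Applications, vol. 90 (1998), pp. 97–107.

[Lo] P. Loeb, *Conversion from nonstandard to standard measure spaces and applications in probability theory*, Transactions of the American Mathematical Society, vol. 211 (1975), pp. 113–122.

[RS] A. Rosłanowski and S. Shelah, *Norms on possibilities I: forcing with trees and creatures*, Memoirs of the American Mathematical Society, vol. 141 (1999), no. 671.

[TV] T. Tao and V. Vu, *Additive combinatorics*, Cambridge University Press, 2006.

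[Ya] T. Yamazoe, *Cichoń's maximum with evasion number*, arXiv:2401.14600.
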